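\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\per}{per}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Twist}{\textsc{Twist}}
\newcommand{\Power}{\textsc{Power}}
\setlist{topsep=2pt,itemsep=0pt}

\title{Merlin--Arthur Lower Bounds Beyond the Square Root\\ for Simultaneous Messages and Linear Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
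We consider Merlin--Arthur (MA) protocols in which $k$ players, holding $N$ bits in total, send messages to a coordinator. The known lower bounds for explicit functions stop at $\sqrt N$. We show that testing whether an explicit polynomial of degree $k$ vanishes at the sum of the inputs costs $\Omega(\sqrt{kN})$ bits, for every $k$ up to a constant times $\log N$. With $\Theta(\log N)$ players this is $\Omega(\sqrt{N\log N})$. The players' messages are arbitrary and the coins are public. The bound holds for simultaneous messages, and more generally when the coordinator may send back $N^{1/2-\delta}$ bits. The proof divides the repetitions of an amplified protocol among the players, which turns the set of accepted inputs into a union of cylinder intersections.

The bound also applies to a single verifier that sees its input through linear queries. We obtain an explicit language in $\F_2^n$ whose fully linear PCPs have size $\Omega(\sqrt{n\log n})$. Over large fields we determine the optimal size for an explicit language of degree $k$ to be $\Theta(\sqrt{kn})$, so the dependence of the sum-check protocol on the degree is necessary. For two players with unrestricted messages, the square-root barrier remains open.
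\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Merlin--Arthur communication} was defined by Babai, Frankl and Simon~\cite{BFS86}. Several players hold parts of an input $x$ and wish to know whether $f(x)=1$. An untrusted prover, Merlin, sees all of $x$ and announces a proof of $h$ bits. The players then check the proof with a randomized protocol that uses $V$ bits. If $f(x)=1$, some proof must be accepted with high probability. If $f(x)=0$, every proof must be rejected with high probability. The cost is $h+V$.

Proofs help a great deal in this model. Aaronson and Wigderson~\cite{AW09} used the sum-check protocol~\cite{LFKN92} to solve disjointness and inner product on $N$ bits at cost $O(\sqrt N\log N)$, nearly matching Klauck's lower bound of $\Omega(\sqrt N)$~\cite{Kla03}. A counting argument shows that most functions need cost $\Omega(N)$~\cite{AW09}.

{\bf The square-root barrier} is the problem of finding an \emph{explicit} function of MA cost $\omega(\sqrt N)$. It is long-standing, and is open even for one-way protocols and for annotated data streams~\cite{Tha15,Gav21,GS24}. The standard lower bound argument repeats the verification $O(h)$ times, so that the error drops far below $2^{-h}$, and then fixes the proof. What remains is a protocol of cost $O(hV)$ without Merlin. Since the players can always send their whole inputs, this argument cannot show more than $hV=\Omega(N)$.

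Two forms of the model are especially common in applications. In the first, $k$ players send \emph{simultaneous messages} to a coordinator. Karthik, Laekhanukit and Manurangsi~\cite{KLM19} used such protocols to prove hardness of approximation, extending the two-player approach of~\cite{ARW17,Rub18}. In the second, one verifier sees the input only through \emph{linear queries}. This covers the fully linear PCPs of Boneh \emph{et al.}~\cite{BBCGI19}, which are used to verify secret-shared data, and the sum-check verifiers for data streams~\cite{CCMT14}. To our knowledge, no explicit lower bound above the square root was known in either form when the coins are public. We prove such bounds in both.

\paragraph{Our Results:}
Let $q$ be a prime power, let $K=\F_{q^n}$, and let $\Tr\colon K\to\F_q$ be the trace. We identify $K$ with $\F_q^n$ by means of a basis $1,\gamma,\dots,\gamma^{n-1}$. We study two problems about an element $z\in K$.
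\begin{itemize}
\item Problem $\Twist_{n,k}$: Decide whether $\Tr\big(z^{1+q+\dots+q^{k-1}}\big)=0$.
\item Problem $\Power_{n,k}$, for fields of characteristic greater than $k$: Decide whether $\Tr(z^k)=0$.
\end{itemize}
Each asks whether a form of degree $k$ in the coordinates of $z$ vanishes. For $q=2$ the first problem reads $\Tr(z^{2^k-1})=0$. It is decidable in polynomial time, including the construction of the field~\cite{Sho90}.

\medskip\noindent{\it $k$-Player Lower Bounds:}
Player $j$ holds $x_j\in K$, and $z=x_1+\dots+x_k$. The total input length is $N=kn\log q$, with logarithms to base $2$. In an \emph{$(h,V,b)$-protocol}, Merlin sends $h$ bits, the players send $V$ bits in total to the coordinator, and the coordinator broadcasts $b$ bits. The case $b=0$ is the simultaneous model. Section~\ref{sec:prelim} has the full definition.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, $2\le k\le\frac12\log n$ and $0<\eps\le1/3$. Every $(h,V,b)$-protocol with error $\eps$ for the $k$-player version of $\Twist_{n,k}$ or $\Power_{n,k}$ satisfies
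\[
V=\Omega\left(N\cdot\min\left\{1,\ \frac{k\log(1/\eps)}{h+1}\right\}\right)
\qquad\text{or}\qquad
(h+1)(b+1)=\Omega\left(\frac{n\log q}{2^k}\right).
\]
The implied constants are absolute.
\end{theorem}

The first alternative exceeds the limit of the standard argument by a factor of $k$.

\begin{corollary}\label{cor:main}
Let $q=2$, fix $0<\delta\le1/2$, and let $2\le k\le\frac\delta2\log n$. Every $(h,V,b)$-protocol with error $1/3$ and $b\le N^{1/2-\delta}$ for the $k$-player version of $\Twist_{n,k}$ has $h+V=\Omega(\sqrt{kN})$. For $k=\lfloor\frac\delta2\log n\rfloor$ this is $\Omega(\sqrt{N\log N})$.
\end{corollary}

We also begin by repeating the verification $T=O(h)$ times. Together, the repetitions may reveal all the inputs, so we do not treat them as one protocol. Instead we assign each repetition to one player, and we fix only that player's message in it. Each player then has about $T/k$ messages of length about $V/k$ fixed, which is affordable as long as $TV\ll kN$. After this, every repetition ignores the input of the player it was assigned to. The accepted inputs therefore form cylinder intersections, the objects of number-on-the-forehead communication~\cite{BNS92}. It remains to show that our functions have small correlation with cylinder intersections, even after every player has lost a constant fraction of the entropy of its input.

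\medskip\noindent{\it Linear Verifiers:}
A \emph{linear verifier} reads a proof of $\ell$ elements of $\F_q$, makes $v$ non-adaptive linear queries to $z$, and decides by an arbitrary rule. Its \emph{size} is $\ell+v$. Players holding additive shares of $z$ can simulate such a verifier, so Theorem~\ref{thm:main} applies. Over large fields the resulting bounds are optimal.

\begin{theorem}\label{thm:linear}
Let $2\le k\le\frac13\log n$.
\begin{enumerate}[label=(\alph*)]
\item For every fixed $q$, a linear verifier for $\Twist_{n,k}$ with error $1/3$ has size $\Omega(\sqrt{kn})$. For $k=\lfloor\frac13\log n\rfloor$ this is $\Omega(\sqrt{n\log n})$.
\item Let $\F_q$ have characteristic greater than $k$, and let $q\ge4k^2n^2$. With error $q^{-1/2}$, the optimal size of a linear verifier for $\Power_{n,k}$ is $\Theta(\sqrt{kn})$. The optimal cost of a simultaneous MA protocol for its $k$-player version is $\Theta(k\sqrt n)$ field elements.
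\end{enumerate}
\end{theorem}

Appendix~\ref{sec:twoplayer} gives a consequence for two-player protocols in which Alice's messages are linear.

We do not break the barrier for two players with unrestricted messages, or for general streaming verifiers. Our gain over the square root is a factor $\sqrt k$. The method needs $k=O(\log n)$, because the bounds for cylinder intersections lose a factor $2^k$ in the exponent.

\paragraph{Related Work:}
Removing Merlin by repetition goes back to~\cite{BFS86,Kla03}, and Gavinsky~\cite{Gav21} studied the limits of the known lower bound methods. Chen~\cite{Che20} improved the logarithmic factor in the protocol of Aaronson and Wigderson. Chakrabarti \emph{et al.}~\cite{CCMT14} gave sum-check schemes for frequency moments, whose proof length grows with the degree. Boneh \emph{et al.}~\cite{BBCGI19} gave fully linear PCPs of size $O(\sqrt n)$ for languages of degree two. Recent work separates MA communication from other classes~\cite{Gav26,Wat26}. The analogous square-root barrier for depth-three circuits was recently broken~\cite{Ope26}; we do not use that result.

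Ghosh and Shah~\cite{GS24} proved bounds above $\sqrt N$ for \emph{non-trivial} one-way MA protocols, in which Alice is required to send less than she would need without Merlin. Their functions have cheap protocols once this requirement is dropped, whereas we bound the total cost with no such requirement.

Several of our tools are standard. The Cauchy--Schwarz bound for cylinder intersections is due to Babai, Nisan and Szegedy~\cite{BNS92}; see also~\cite{VW08}. Assigning each part of a computation to a player whose input it ignores is the idea behind the circuit simulations of H\aa stad and Goldmann~\cite{HG91} and Hrube\v s and Rao~\cite{HR15}. The Cauchy--Schwarz complexity of Green and Tao~\cite{GT10} groups linear forms in a similar way. What is new here is to apply such a grouping to the repetitions of an MA protocol, where each repetition initially depends on every player. Our upper bound is an instance of sum-check, arranged as in~\cite{AW09,CCMT14}.

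\paragraph*{Paper Organization:}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:reduction} reduces MA lower bounds to a robust form of discrepancy, for any function. Section~\ref{sec:trace} bounds this discrepancy for our two problems and proves Theorem~\ref{thm:main}. Section~\ref{sec:linear} treats linear verifiers and the matching protocol. The appendices contain one standard proof and the two-player application.

\section{Preliminaries}\label{sec:prelim}

{\bf MA Protocols:}
Let $f\colon X_1\times\dots\times X_k\to\{0,1\}$, where the $X_j$ are finite and Player $j$ holds $x_j\in X_j$. In an $(h,V,b)$-protocol, Merlin sees $x=(x_1,\dots,x_k)$ and announces $w\in\{0,1\}^h$ to everyone. Public coins $\rho$ are then tossed, independently of $x$ and $w$. The pair $(w,\rho)$ selects a deterministic procedure, described by a binary tree of depth at most $b$.
\begin{itemize}
\item At each node, every player sends the coordinator a possibly empty string. The string depends on the node and on the player's input. Its length depends only on the node and the player.
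\item At an internal node, the coordinator then broadcasts a bit that selects a child. At a leaf, it accepts or rejects. Both decisions may depend on all strings received so far.
\item Along every path from the root to a leaf, the strings have total length at most $V$.
\end{itemize}
The protocol has error $\eps$ if, when $f(x)=1$, some $w$ is accepted with probability at least $1-\eps$, and, when $f(x)=0$, every $w$ is accepted with probability at most $\eps$.

The \emph{outcome} of a run is its leaf together with the verdict. For fixed $(w,\rho)$ there are at most $2^{b+1}$ outcomes.

\begin{fact}\label{fact:outcome}
Fix $w$, $\rho$ and an outcome. There are functions $m_j\colon X_j\to\{0,1\}^{v_j}$ with $\sum_jv_j\le V$, and a set $A$, such that the run on $x$ has this outcome if and only if $(m_1(x_1),\dots,m_k(x_k))\in A$.
\end{fact}
\begin{proof}
Let $m_j(x_j)$ consist of the strings that Player $j$ would send along the path to the given leaf. Let $A$ be the set of tuples on which the coordinator follows this path and gives this verdict. The claim follows by induction along the path.
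\end{proof}

{\bf Linear Verifiers:}
An \emph{$(\ell,v)$-linear verifier} for a subset of $\F_q^n$ reads a proof $w\in\F_q^\ell$, tosses coins, and chooses a matrix $Q\in\F_q^{v\times n}$ that may depend on both. It receives $Qz$, and decides from $w$, the coins and $Qz$. Error is defined as above. A fully linear PCP~\cite{BBCGI19} is the special case in which the proof, too, is seen only through the linear queries.

\medskip{\bf Cylinder Intersections:}
A \emph{box} is a product $Y=Y_1\times\dots\times Y_k$ with $Y_j\subseteq X_j$. A \emph{cylinder intersection in $Y$} is a set $C=C_1\cap\dots\cap C_k$, where $C_j\subseteq Y$ and membership in $C_j$ does not depend on the $j$-th coordinate. Expectations over finite sets are uniform. We write $\mathcal C$ for complex conjugation, and $|\omega|$ for the number of ones in $\omega\in\{0,1\}^k$. The next lemma is proved in Appendix~\ref{sec:cs}.

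\begin{lemma}[\cite{BNS92}]\label{lem:cs}
Let $g\colon Y\to\mathbb C$ and let $C$ be a cylinder intersection in $Y$. Then
\[
\Big|\E_{x\in Y}\big[g(x)\one_C(x)\big]\Big|^{2^k}
\le \E_{x^0,x^1\in Y}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}g(x_1^{\omega_1},\dots,x_k^{\omega_k}).
\]
\end{lemma}

\section{Reduction to Cylinder Intersections}\label{sec:reduction}

Throughout this section $f\colon X=X_1\times\dots\times X_k\to\{0,1\}$ is arbitrary. We need a notion of discrepancy that survives restricting every player to a small set of inputs.

\begin{definition}
For $0<\mu\le1/2$ and $L>0$, the \emph{robust discrepancy} of $f$ is
\[
\disc_{\mu,L}(f)=\max_{Y,C}\ \Big|\E_{x\in Y}\big[(f(x)-\mu)\one_C(x)\big]\Big|.
\]
Here $Y$ ranges over boxes with $|Y_j|\ge2^{-2L}|X_j|$ for all $j$, and $C$ over cylinder intersections in $Y$.
\end{definition}

We will want $L$ to be a constant fraction of each player's input length, however large $k$ is. Ordinary hardness for players with numbers on their foreheads does not give this.

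\begin{example}
Consider the generalized inner product $\sum_{i=1}^n\prod_{j=1}^kx_{j,i}$ over $\F_2$, where $k$ divides $n$. Split the coordinates into $k$ equal blocks, and let $Y_j$ consist of the vectors that vanish on block $j$. Each $Y_j$ has density $2^{-n/k}$, and the function is constant on the resulting box. So $\disc_{1/2,L}=1/2$ as soon as $L\ge n/(2k)$.
\end{example}

The following lemma divides the repetitions among the players.

\begin{lemma}\label{lem:assign}
Let $v_{t,j}\ge0$ for $t\in[T]$ and $j\in[k]$, with $\sum_jv_{t,j}\le V$ for every $t$. Suppose that $V\le\frac{kL}{8}\min\{1,k/T\}$. Then there is a partition $[T]=I_1\cup\dots\cup I_k$, possibly with empty parts, such that $\sum_{t\in I_j}v_{t,j}\le L$ for every $j$.
\end{lemma}
\begin{proof}
We place $t=1,\dots,T$ in turn, and call the current value of $\sum_{t\in I_j}v_{t,j}$ the \emph{load} of $j$. Each $t$ goes to some $j$ that has $v_{t,j}\le2V/k$ and load at most $L/2$.

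Such a $j$ exists. Fewer than $k/2$ indices violate the first condition. The total load is at most $2TV/k\le kL/4$, so fewer than $k/2$ indices violate the second. Since $2V/k\le L/2$, no load ever exceeds $L$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Suppose that $f$ has an $(h,V,b)$-protocol with error $\eps\in(0,1/3]$, and put
\[
T=\left\lceil\frac{20(h+4)}{\log(1/\eps)}\right\rceil .
\]
Let $0<\mu\le1/2$ and $L>0$. If $V\le\frac{kL}{8}\min\{1,k/T\}$, then
\[
\mu\,2^{-h-3-(b+1)T}\le\disc_{\mu,L}(f)+k2^{-L}.
\]
\end{theorem}
\begin{proof}
We may assume that $\disc_{\mu,L}(f)\le\mu/2$, since otherwise the inequality is trivial. Taking $C=Y=X$ in the definition then gives $\Pr_x[f(x)=1]\ge\mu/2$. Hence there are a proof $w$ and a set $G\subseteq f^{-1}(1)$, of density at least $\mu2^{-h-1}$ in $X$, such that $w$ is accepted with probability at least $1-\eps$ on every $x\in G$. Fix this $w$.

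Run the verification $T$ times with independent coins, and accept if more than $T/2$ runs accept. Let $a(x)$ be the acceptance probability. On $G\cup f^{-1}(0)$, the result is wrong only if at least $T/2$ runs are wrong. This has probability at most
\[
\eta:=\big(4\eps(1-\eps)\big)^{T/2}\le\eps^{T/20}\le2^{-h-4}.
\]
Here we used $4\eps^{9/10}(1-\eps)\le1$, which holds at $\eps=1/3$, and the left side is increasing on $(0,1/3]$. Inputs in $f^{-1}(1)\setminus G$ contribute non-negatively to the next expectation, so
\[
\E_x\big[(f(x)-\mu)a(x)\big]\ge(1-\mu)(1-\eta)\mu2^{-h-1}-\mu\eta\ge\mu2^{-h-3}.
\]
Fix the coins of all $T$ runs so that this inequality holds with $a$ replaced by the indicator of acceptance. The outcomes of the runs split the accepted inputs into at most $2^{(b+1)T}$ sets. One of these sets, $S$, satisfies
\begin{equation}\label{eq:lower}
\E_x\big[(f(x)-\mu)\one_S(x)\big]\ge\mu\,2^{-h-3-(b+1)T}.
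\end{equation}
By Fact~\ref{fact:outcome}, $S=S_1\cap\dots\cap S_T$, where membership in $S_t$ is determined by strings $m_{t,1}(x_1),\dots,m_{t,k}(x_k)$ whose lengths $v_{t,j}$ satisfy $\sum_jv_{t,j}\le V$.

We now bound the left side of~\eqref{eq:lower} from above. Take the partition $I_1,\dots,I_k$ of Lemma~\ref{lem:assign}. Divide $X_j$ into classes according to the value of
\[
\big(m_{t,j}(x_j)\big)_{t\in I_j}.
\]
There are at most $2^L$ classes. Call a class \emph{small} if its density in $X_j$ is less than $2^{-2L}$. The probability that some $x_j$ lies in a small class is at most $k2^{-L}$.

The remaining inputs are partitioned into boxes $Y$ whose factors are classes that are not small. Fix such a box. For $t\in I_j$ the function $m_{t,j}$ is constant on $Y_j$. So, within $Y$, membership in
\[
C_j=Y\cap\bigcap_{t\in I_j}S_t
\]
does not depend on $x_j$. Thus $S\cap Y=C_1\cap\dots\cap C_k$ is a cylinder intersection in $Y$, and
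\[
\E_{x\in Y}\big[(f(x)-\mu)\one_S(x)\big]\le\disc_{\mu,L}(f).
\]
Averaging over the boxes, and using $f-\mu\le1$ on the other inputs, shows that the left side of~\eqref{eq:lower} is at most $\disc_{\mu,L}(f)+k2^{-L}$.
\end{proof}

\section{The \textsc{Twist} and \textsc{Power} Problems}\label{sec:trace}

Both problems ask whether $F(z):=M(z,\dots,z)$ vanishes, for an $\F_q$-multilinear map $M\colon K^k\to\F_q$. For $\Twist_{n,k}$ and $\Power_{n,k}$, respectively,
\[
M(z_1,\dots,z_k)=\Tr\big(z_1z_2^{q}\cdots z_k^{q^{k-1}}\big)
\qquad\text{and}\qquad
M(z_1,\dots,z_k)=\Tr(z_1z_2\cdots z_k).
\]
Let
\[
D(u_1,\dots,u_k)=\sum_{\sigma}M(u_{\sigma(1)},\dots,u_{\sigma(k)}),
\]
where $\sigma$ ranges over the permutations of $[k]$. In Section~\ref{sec:rank} we show that fixing all but two arguments of $D$ almost always leaves a bilinear form of high rank. In Section~\ref{sec:disc} we deduce the discrepancy bound and the main theorem.

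\subsection{Bilinear Restrictions}\label{sec:rank}

Call a random element of $K$ \emph{$\theta$-spread} if it takes each value with probability at most $\theta$.

\begin{lemma}\label{lem:rank}
Let $u_3,\dots,u_k$ be independent and $\theta$-spread. For either problem, with probability at least $1-q^k\theta$, the bilinear form $(u_1,u_2)\mapsto D(u_1,u_2,u_3,\dots,u_k)$ has rank at least $n-2k+2$ over $\F_q$.
\end{lemma}
\begin{proof}
We use that the form $(y,u)\mapsto\Tr(yu)$ is non-degenerate, and that $\Tr(y^q)=\Tr(y)$.

For $\Power_{n,k}$ we have $D=k!\,\Tr(u_1\cdots u_k)$, and $k!\ne0$ in $\F_q$. The rank is $n$ unless one of $u_3,\dots,u_k$ is zero. This has probability at most $(k-2)\theta\le q^k\theta$.

For $\Twist_{n,k}$, the value of $D$ is the trace of the permanent of the matrix $\big(u_j^{q^i}\big)$, with rows $0\le i<k$ and columns $1\le j\le k$. Expanding along the first two columns gives
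\[
D=\Tr\Big(\sum_{i\ne i'}\kappa_{i,i'}\,u_1^{q^i}u_2^{q^{i'}}\Big),
\]
where $\kappa_{i,i'}$ is the permanent obtained by deleting these columns and the rows $i,i'$. Apply the $(k-1-i')$-th power of the Frobenius map inside the trace to the term indexed by $(i,i')$. This gives
\[
D=\Tr\big(R(u_1)\,u_2^{q^{k-1}}\big),
\qquad
R(y)=\sum_{i\ne i'}\kappa_{i,i'}^{\,q^{k-1-i'}}\,y^{q^{k-1+i-i'}}.
\]
Since $u_2\mapsto u_2^{q^{k-1}}$ is a bijection, the left kernel of the form is the set of roots of $R$ in $K$. The polynomial $R$ has degree at most $q^{2k-2}$, and only the pair $(i,i')=(k-1,0)$ contributes a term of this degree. So if $\kappa_{k-1,0}\ne0$, the kernel has at most $q^{2k-2}$ elements and the rank is at least $n-2k+2$.

It remains to bound $\Pr[\kappa_{k-1,0}=0]$. Put $P_0=1$ and
\[
P_r=\per\big(u_{j+2}^{q^i}\big)_{1\le i,j\le r},
\]
so that $\kappa_{k-1,0}=P_{k-2}$. As a polynomial in $u_{r+2}$, the permanent $P_r$ has degree at most $q^r$, and its coefficient in that degree is $P_{r-1}$. Given any $u_3,\dots,u_{r+1}$ with $P_{r-1}\ne0$, we therefore have $P_r=0$ with probability at most $q^r\theta$. Summing over $1\le r\le k-2$ gives at most $q^k\theta$.
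\end{proof}

We also need the usual extraction property of bilinear forms, a version of Lindsey's lemma (see~\cite{CG88}).

\begin{fact}\label{fact:lindsey}
Let $B$ be a bilinear form of rank $r$ on $\F_q^n$, and let $\psi$ be a non-trivial additive character of $\F_q$. If $u$ and $u'$ are independent and $\theta$-spread, then $|\E\,\psi(B(u,u'))|\le\theta q^{n-r/2}$.
\end{fact}
\begin{proof}
Let $p$ and $p'$ be the distributions of $u$ and $u'$. Let $W$ be the right kernel of $B$, which has $q^{n-r}$ elements. By Cauchy--Schwarz and orthogonality of characters,
\[
|\E\,\psi(B(u,u'))|^2
\le\Big(\sum_yp(y)^2\Big)\cdot q^n\sum_{y'-y''\in W}p'(y')p'(y'')
\le\theta\cdot q^n\cdot q^{n-r}\theta.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}\label{sec:disc}

Let $f(x_1,\dots,x_k)=1$ if $F(x_1+\dots+x_k)=0$, and let $f(x_1,\dots,x_k)=0$ otherwise.

\begin{lemma}\label{lem:disc}
Let $2\le k\le n/8$ and $L=\frac n8\log q$. For either problem, $\disc_{1/q,\,L}(f)\le q^{-n/2^{k+3}}$.
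\end{lemma}
\begin{proof}
Let $Y$ be a box with $|Y_j|\ge2^{-2L}q^n=q^{3n/4}$ for all $j$, and let $C$ be a cylinder intersection in $Y$. We have
\[
f(x)-\frac1q=\frac1q\sum_{\psi}\psi\big(F(x_1+\dots+x_k)\big),
\]
where $\psi$ ranges over the $q-1$ non-trivial additive characters of $\F_q$. So it suffices to bound, for each such $\psi$,
\[
\beta=\big|\E_{x\in Y}\big[\psi(F(x_1+\dots+x_k))\one_C(x)\big]\big|.
\]

For $x^0,x^1\in Y$, put $u_j=x_j^0-x_j^1$. Multilinearity gives
\[
\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}F\Big(\sum_jx_j^{\omega_j}\Big)
=\sum_{\sigma\colon[k]\to[k]}\ \sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}M\big(x_{\sigma(1)}^{\omega_{\sigma(1)}},\dots,x_{\sigma(k)}^{\omega_{\sigma(k)}}\big).
\]
The inner sum vanishes if $\sigma$ misses an index. If $\sigma$ is a permutation, it equals $M(u_{\sigma(1)},\dots,u_{\sigma(k)})$. The whole expression is thus $D(u_1,\dots,u_k)$, and Lemma~\ref{lem:cs} yields
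\[
\beta^{2^k}\le\E\,\psi\big(D(u_1,\dots,u_k)\big).
\]

The $u_j$ are independent, and each is $\theta$-spread with $\theta=q^{-3n/4}$. Condition on $u_3,\dots,u_k$, and apply Lemma~\ref{lem:rank} and Fact~\ref{fact:lindsey}. We obtain
\[
\beta^{2^k}\le q^k\theta+\theta q^{n-(n-2k+2)/2}
=q^{k-3n/4}+q^{k-1-n/4}\le q^{k-n/4}\le q^{-n/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$ we have $k\le\frac12\log n\le n/8$. Take $\mu=1/q$ and $L=\frac n8\log q$, so that $kL/8=N/64$. Let $T$ be as in Theorem~\ref{thm:reduction}. Then
\[
T\le1+\frac{80(h+1)}{\log(1/\eps)}\le52(h+1).
\]
If $V>\frac N{64}\min\{1,k/T\}$, the first of these bounds on $T$ gives the first alternative of the theorem.

Otherwise Theorem~\ref{thm:reduction} and Lemma~\ref{lem:disc} give
\[
q^{-1}\,2^{-h-3-(b+1)T}\le q^{-n/2^{k+3}}+kq^{-n/8}\le(k+1)\,q^{-n/2^{k+3}}.
\]
Taking logarithms,
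\[
55(h+1)(b+1)\ge h+3+(b+1)T\ge\Big(\frac n{2^{k+3}}-1\Big)\log q-\log(k+1).
\]
Since $n/2^k\ge\sqrt n$ and $\log q\ge1$, the right side is at least $2^{-k-4}n\log q$ for large $n$. This is the second alternative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $N=kn$. In the first alternative of Theorem~\ref{thm:main}, either $V=\Omega(N)$ or $(h+1)V=\Omega(kN)$. Both imply $h+V=\Omega(\sqrt{kN})$. In the second alternative,
\[
h+1=\Omega\left(\frac{n^{1-\delta/2}}{(kn)^{1/2-\delta}}\right)=\Omega\left(\frac{n^{1/2+\delta/2}}{\sqrt k}\right),
\]
which exceeds $k\sqrt n=\sqrt{kN}$ for large $n$.
\end{proof}

\section{Linear Verifiers}\label{sec:linear}

\subsection{Lower Bound}

\begin{lemma}\label{lem:linear}
Let $n$, $k$ and $\eps$ be as in Theorem~\ref{thm:main}. Every $(\ell,v)$-linear verifier with error $\eps$ for $\Twist_{n,k}$ or $\Power_{n,k}$ satisfies
\[
v=\Omega\left(n\cdot\min\left\{1,\ \frac{k}{\ell+1}\cdot\frac{\log(1/\eps)}{\log q}\right\}\right)
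\qquad\text{or}\qquad
\ell+1=\Omega\left(\frac n{2^k}\right).
\]
\end{lemma}
\begin{proof}
We build a simultaneous protocol for $k$ players. Merlin announces the verifier's proof, and the public coins serve as the verifier's coins. Everyone then knows the query matrix $Q$. Player $j$ sends $Qx_j$. The coordinator adds the messages to get $Qz$, and decides as the verifier does.

This protocol has error $\eps$, with $b=0$, $h+1\le2(\ell+1)\log q$ and $V\le2kv\log q$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{A Matching Protocol}

\begin{lemma}\label{lem:upper}
Let $q\ge4k^2n^2$ and $1\le v\le n$. Then $\Power_{n,k}$ has an $(\ell,v)$-linear verifier with $\ell\le2kn/v+1$, perfect completeness, and soundness error at most $q^{-1/2}$.
\end{lemma}
\begin{proof}
Write $z=\sum_{i<n}z_i\gamma^i$, and put $z_i=0$ for $i\ge n$. Let $m=\lceil n/v\rceil$ and $d=k(m-1)$, so that $d<kn/v$. Define $Z\in K[t]$ by
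\[
Z(t)=\sum_{c=0}^{m-1}\Big(\sum_{a=0}^{v-1}z_{a+vc}\,\gamma^a\Big)t^c .
\]
Then $Z(\gamma^v)=z$. For $\alpha\in\F_q$, the value $Z(\alpha)$ is determined by the $v$ linear forms $\sum_cz_{a+vc}\,\alpha^c$, where $0\le a<v$.

Fix $H\subseteq\F_q$ with $|H|=d+1$. By Lagrange interpolation there are $\lambda_\alpha\in K$ such that $U(\gamma^v)=\sum_{\alpha\in H}\lambda_\alpha U(\alpha)$ for every $U\in K[t]$ of degree at most $d$. Let $\Lambda\in K[t]$ have degree at most $d$ and satisfy $\Lambda(\alpha)=\lambda_\alpha$ on $H$. It does not depend on $z$.

Let $P\in\F_q[t]$ be obtained by applying $\Tr$ to each coefficient of $\Lambda(t)Z(t)^k$. It has degree at most $2d$. Since $\Tr$ is $\F_q$-linear and $\deg Z^k\le d$,
\[
P(\alpha)=\Tr\big(\Lambda(\alpha)Z(\alpha)^k\big)\quad\text{for all }\alpha\in\F_q,
\qquad\text{and}\qquad
\sum_{\alpha\in H}P(\alpha)=\Tr(z^k).
\]

The proof consists of the $2d+1$ coefficients of a polynomial $P'\in\F_q[t]$, claimed to be $P$. The verifier checks that $\sum_{\alpha\in H}P'(\alpha)=0$. It then picks a uniform $\alpha\in\F_q$, computes $P(\alpha)$ from $v$ queries, and checks that $P'(\alpha)=P(\alpha)$.

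If $\Tr(z^k)=0$, the proof $P'=P$ is always accepted. Otherwise any $P'$ that passes the first check differs from $P$. It then passes the second check with probability at most $2d/q\le2kn/q\le q^{-1/2}$.
\end{proof}

This verifier uses only two linear forms in the proof, so it is a fully linear PCP with $v+2$ queries.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In both parts $\log(1/\eps)/\log q=\Omega(1)$ and $n/2^k\ge n^{2/3}$. By Lemma~\ref{lem:linear}, we have $v=\Omega(n)$, or $(\ell+1)v=\Omega(kn)$, or $\ell+1=\Omega(n^{2/3})$. Each of these implies $\ell+v=\Omega(\sqrt{kn})$. This proves (a) and the first lower bound in (b). Lemma~\ref{lem:upper} with $v=\lceil\sqrt{kn}\rceil$ gives the matching upper bound.

For the $k$-player version, take $v=\lceil\sqrt n\rceil$ in Lemma~\ref{lem:upper}, and simulate the verifier as in the proof of Lemma~\ref{lem:linear}. Merlin sends $O(k\sqrt n)$ field elements, and so do the players together. Conversely, apply Theorem~\ref{thm:main} with $b=0$ and $\log(1/\eps)=\frac12\log q$. It gives $V=\Omega(kn\log q)$, or $(h+1)V=\Omega(k^2n\log^2q)$, or $h+1=\Omega(n^{2/3}\log q)$. In each case $h+V=\Omega(k\sqrt n\log q)$.
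\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cs}}\label{sec:cs}

\begin{proof}
For $0\le j\le k$, let $g_j=g\prod_{i>j}\one_{C_i}$ and
\[
B_j=\E\prod_{\omega\in\{0,1\}^j}\mathcal C^{|\omega|}g_j(x_1^{\omega_1},\dots,x_j^{\omega_j},x_{j+1},\dots,x_k),
\]
where all variables are independent and uniform in their sets $Y_i$. Then $B_0=\E[g\one_C]$, and $B_k$ is the right side of the lemma. It suffices to show that $|B_j|^2\le B_{j+1}$ for $j<k$.

In $B_j$, the factors coming from $\one_{C_{j+1}}$ lie in $\{0,1\}$ and do not depend on $x_{j+1}$. Write $\E'$ for the expectation over all variables other than $x_{j+1}$. By Cauchy--Schwarz,
\[
|B_j|^2\le\E'\,\Big|\E_{x_{j+1}}\prod_{\omega\in\{0,1\}^j}\mathcal C^{|\omega|}g_{j+1}(x_1^{\omega_1},\dots,x_j^{\omega_j},x_{j+1},\dots,x_k)\Big|^2 .
\]
Expanding the square with two independent copies $x_{j+1}^0,x_{j+1}^1$ gives $B_{j+1}$.
\end{proof}

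\section{Two Players}\label{sec:twoplayer}

Let Alice hold $x\in\F_2^n$ and Bob hold $y\in\F_2^n$. We say that Alice is \emph{linear} in an MA protocol if each of her messages is an $\F_2$-linear function of $x$. The function may depend on Merlin's proof, the public coins, and the bits Bob has sent so far. Bob's messages are arbitrary, and Bob gives the verdict.

\begin{corollary}
Fix $0<\delta\le1/2$ and let $k=\lfloor\frac\delta2\log n\rfloor$. Consider an MA protocol with error $1/3$ that decides $\Twist_{n,k}$ for $z=x+y$ over $\F_2$. Suppose that Alice is linear and that Bob sends at most $n^{1/2-\delta}$ bits. If Merlin sends $h$ bits and Alice sends at most $v$ bits, then $h+v=\Omega(\sqrt{n\log n})$.
\end{corollary}
\begin{proof}
Fix $y=0$, and let $k$ players hold $x_1,\dots,x_k$ with sum $x$. The coordinator plays Bob and broadcasts his bits. Whenever Alice would send $Qx$, Player $j$ sends $Qx_j$, and the coordinator adds the results. This is an $(h,kv,b)$-protocol with $b\le n^{1/2-\delta}$.

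By Theorem~\ref{thm:main}, we have $v=\Omega(n)$, or $(h+1)v=\Omega(kn)$, or $h+1=\Omega(n^{1/2+\delta/2})$. Each of these gives the claim.
\end{proof}

\end{document}
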